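\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TC}{TC}

\title{Covering Codes of Linear Radius Have Unbounded Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the covering radius is proportional to the length $n$, the Van Wee bound improves the ball-covering bound by at most a constant factor, while the known upper bound on the size of an optimal covering is larger by a factor of order $n$. We prove that the true factor is unbounded. Over any fixed alphabet, a family of codes with covering radius at least $\varepsilon n$ has bounded density only if it has bounded size. In particular, for every $0<\rho<1-1/q$, the least density of a $q$-ary covering code of radius $\rho n$ tends to infinity. We prove more: balls of such a radius and of bounded density always miss a constant fraction of the space. Thus, density tending to infinity is exactly what is needed to cover almost all words. The proof rests on a structural property of the codewords near a typical word, which holds for every code of optimal rate.
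\end{abstract}

\section{Introduction}

Fix an integer $q\geq 2$. A code of length $n$ and size $M$ is a set $C\subseteq\Z_q^n$ with $M$ elements. We write $d(u,v)$ for the Hamming distance, and $d(v,C)$ for the distance from $v$ to a nearest codeword. The ball $B_R(v)$ of radius $R$ around $v$ has size
\[
V_R\eqdef\sum_{i=0}^R\binom ni(q-1)^i .
\]
Given $R$, a word $v$ is \emph{covered} if $d(v,C)\leq R$. The covering radius of $C$ is the least $R$ for which every word is covered, and $K_q(n,R)$ is the least size of a code with covering radius at most $R$. The \emph{density} of $C$ at radius $R$ is $MV_R/q^n$, the average number of codewords that cover a word. The ball-covering bound,
\begin{equation}\label{eq:bcb}
K_q(n,R)\,V_R\geq q^n ,
\end{equation}
says that every covering has density at least $1$. Throughout, $\theta\eqdef 1-1/q$.

Only perfect codes attain~\eqref{eq:bcb}, and much work has gone into improving it for other parameters. Van Wee~\cite{Van88} (see also Struik~\cite{Str94}) counted the excess covering next to the words farthest from the code. He proved that a binary code with covering radius $R<n$ satisfies
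\begin{equation}\label{eq:vwb}
M\left(V_R-\frac{\binom nR}{\lceil\frac{n-R}{R+1}\rceil}\left(\left\lceil\frac{n+1}{R+1}\right\rceil-\frac{n+1}{R+1}\right)\right)\geq 2^n .
\end{equation}
Boruchovsky \emph{et al.}~\cite{BorEtzRot25} studied the codes attaining~\eqref{eq:vwb} with $R=1$, which they called nearly-perfect covering codes. Sac Himelfarb and Schwartz~\cite{SacSch26} refined the bound using the minimum distance, classified the codes attaining it for $R=2,3$, and proved that there are finitely many for each larger $R$. Their only examples with $R\geq3$ have two codewords and $R=n/2$. Further lower bounds come from pair and triple covering inequalities~\cite{Zha91,ZhaLo92} and from semidefinite programming~\cite{GijPol25}. A general reference is~\cite{CohHonLitLob97}.

These works are part of a broader question: how close to perfect can a covering of large radius be? For fixed $R$, bounded density is achievable at all lengths (see~\cite{KriSudVu03}). For $R=\rho n$ with $0<\rho<\theta$, the greedy algorithm gives density $O(n)$ (see~\cite[Chapter 12]{CohHonLitLob97}). In the other direction, both~\eqref{eq:vwb} and its refinement subtract less than $\binom nR$ from $V_R$, so neither can prove a density larger than $V_R/V_{R-1}\leq(n+1)/R$. In Euclidean space, the theorem of Coxeter, Few and Rogers~\cite{CoxFewRog59} shows that the density of a covering by equal balls grows with the dimension. In the Hamming space, discrepancy theory gives unbounded density in a narrow range below $R=n/2$, for instance through Spencer's theorem~\cite{Spe85}. To our knowledge, however, bounded density has not been ruled out for any $q$ and any fixed $0<\rho<\theta$.

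Our main contribution is to rule it out for all of them. We prove that
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{K_q(n,\lfloor\rho n\rfloor)\,V_{\lfloor\rho n\rfloor}}{q^n}=\infty
\qquad\text{for all } q\geq2 \text{ and } 0<\rho<\theta .
\end{equation}
More generally, among radii $R\geq\varepsilon n$, coverings of bounded density exist exactly when $R\geq\theta n-O(1)$, and they have a bounded number of codewords. In this range, then, only codes of bounded size, such as the two-word codes of~\cite{SacSch26}, come within any constant factor of the Van Wee bound. These statements follow from Theorem~\ref{th:main}, which says that a large code of bounded density leaves a constant fraction of the space uncovered. Random codes show that in this form the hypothesis of bounded density cannot be weakened.

Like Van Wee, we examine the neighbors of a word that is far from the code. We show that from a typical word one can often step away from a nearest codeword without approaching any other nearby codeword (Theorem~\ref{th:exit}). This cannot go on forever in a covering. Theorem~\ref{th:exit} concerns several optimal quantizers of one source, so it belongs to the setting of multiple descriptions with no excess marginal rate~\cite{ZhaBer95}. Its proof borrows three ideas. Comparing the source with a noisy copy goes back to Ozarow~\cite{Oza80}. Revealing coordinates in order to make the others nearly independent is known as wringing~\cite{Ahl85} or pinning~\cite{Mon08,RagTan12}. Lemma~\ref{lem:cheap} is modeled on Sudakov minoration (see~\cite{BouLugMas13}).

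In Section~\ref{sec:windows} we restrict a code to random binary subcubes and collect the entropy estimates we need. Section~\ref{sec:nearby} proves the structural theorem. We apply it to relative radii below $\theta$ in Section~\ref{sec:below}. Section~\ref{sec:edge} treats relative radii tending to $\theta$ and completes the proof. Open questions are given in Section~\ref{sec:conc}.

\section{Restricting a Code to Subcubes}
\label{sec:windows}

In this section and the next we fix $0<\rho<\theta$, an integer $r\geq1$, and a code $C\subseteq\Z_q^n$ of size $M$ for each of infinitely many $n$. Let $x$ be uniform in $\Z_q^n$, and let $\bc=(c_0,c_1,\dots,c_r)$ be a tuple of codewords that is a function of $x$. With $H_q$ the $q$-ary entropy function, we assume
\begin{equation}\label{eq:optimal}
\log_qM\leq(1-H_q(\rho))n+o(n),\qquad \E\, d(x,c_j)\leq\rho n+o(n)\quad(0\leq j\leq r).
\end{equation}

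All objects below depend on $n$, and we pass to subsequences freely. The notation $o(\cdot)$ refers to $n\to\infty$ with all constants fixed. We often use a diagonal argument: if a non-negative quantity is at most $e_t+o(1)$ for each fixed integer $t$, and $e_t\to0$, then it is $o(1)$ whenever $t\to\infty$ slowly enough with $n$.

Entropies are in nats. We write $h$ for the binary entropy function, $\KL$ for relative entropy, $\cL(y\mid F)$ for a conditional law, and $[k]\eqdef\{1,\dots,k\}$. For standard entropy and concentration inequalities we refer to~\cite{BouLugMas13}. Fano's inequality is used in this form: if a random subset of $[k]$ can be guessed from $F$ with at most $\delta k$ errors on average, $\delta\leq1/2$, then its entropy given $F$ is at most $kh(\delta)$.

For $p\in[0,1]^k$, let $P_p$ be the product law on $\{0,1\}^k$ whose $i$-th bit is $0$ with probability $p_i$. The total correlation of a random $y\in\{0,1\}^k$ given $F$ is
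\[
\TC(y\mid F)\eqdef\sum_{i=1}^kH(y_i\mid F)-H(y\mid F).
\]
It equals the expected relative entropy of $\cL(y\mid F)$ with respect to the product of its marginals. Suppose that $y'$ is obtained by passing the bits of $y$ through independent channels, which may depend on $F$. Then data processing gives
\begin{equation}\label{eq:tc}
\TC(y'\mid F)\leq\TC(y\mid F).
\end{equation}

For a codeword $u$ and a word $v$ we define
\[
\beta\eqdef\ln\frac{(q-1)(1-\rho)}{\rho}>0,\qquad
\lambda(u,v)\eqdef\ln\frac{q^n(1-\rho)^n}{M}-\beta d(u,v),\qquad
\Psi(v)\eqdef\sum_{u\in C}e^{\lambda(u,v)} .
\]
Since $\sum_v(1-\rho)^ne^{-\beta d(u,v)}=1$, we have $\E\,\Psi(x)=1$. For each $v$, the numbers $e^{\lambda(u,v)}/\Psi(v)$ form a distribution on $C$. Hence any random codeword $u$ and random word $y$ satisfy
\begin{equation}\label{eq:gibbs}
H(u\mid y)\leq\E[\ln\Psi(y)-\lambda(u,y)],
\end{equation}
and Jensen's inequality gives
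\begin{equation}\label{eq:gibbs2}
H(u\mid y)\leq-\E\,\lambda(u,y)\qquad\text{if $y$ is uniform in }\Z_q^n .
\end{equation}
As $H_q(\rho)\ln q=\beta\rho-\ln(1-\rho)$, assumption~\eqref{eq:optimal} implies
\[
0\leq\Delta\eqdef\max_j\bigl(-\E\,\lambda(c_j,x)\bigr)=o(n).
\]

A \emph{subcube} of dimension $k$ is specified by an ordered pair of distinct symbols in each of $k$ free coordinates, and by one symbol in each other coordinate.

\begin{definition}
A \emph{window} of dimension $k$ is a finitely-valued random variable $Z$ that determines a subcube of dimension $k$, such that $x$ is uniform on this subcube given $Z$. A \emph{statistic} is a function of $(Z,\bc)$.
\end{definition}

Inside a window we number the free coordinates $1,\dots,k$. In each of them we rename the two specified symbols $0$ and $1$, and all other symbols $*$. Thus $x_1,\dots,x_k$ are uniform bits, independent of $Z$, and given $Z$ we identify $x$ with them. A codeword $u$ has entries $u_i\in\{0,1,*\}$, and we put $u^+\eqdef\{i\in[k]:u_i=1\}$. An index $i$ that is not otherwise specified inside a probability or expectation is uniform in $[k]$ and independent of everything else. A sequence of windows is \emph{admissible} if
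\[
k\to\infty,\qquad\Delta=o(k),\qquad\Pr[c_{0,i}=0]\geq(1-\rho)/3 .
\]

\begin{example}\label{ex:first}
In every coordinate, independently, pair the symbol of $x$ with a uniformly chosen different symbol, and order the pair at random. The list of ordered pairs is a window of dimension $n$. It is admissible for large $n$, since $\Pr[c_{0,i}=x_i=0]=\frac12(1-\E\,d(x,c_0)/n)$.
\end{example}

Let $\sigma\eqdef1/(1+e^\beta)<1/2$, and set $\pi(1)=\sigma$, $\pi(*)=1/2$, $\pi(0)=1-\sigma$. We write $\pi(u)\eqdef(\pi(u_i))_{i\in[k]}$. The first lemma describes $x$ when one of the codewords is known.

\begin{lemma}\label{lem:posterior}
In every window, and for every $j$, we have $\E\KL\bigl(\cL(x\mid Z,c_j)\,\|\,P_{\pi(c_j)}\bigr)\leq\Delta$.
\end{lemma}

\begin{proof}
Draw $u$ uniformly from $C$, then $v$ with probability $(1-\rho)^ne^{-\beta d(u,v)}$, and then $z$ from $\cL(Z\mid x=v)$. The relative entropy of $(c_j,x,Z)$ with respect to $(u,v,z)$ is $-\E\,\lambda(c_j,x)\leq\Delta$. As a function of $v$, the probability $\Pr[Z=z\mid x=v]$ is constant on the subcube of $z$ and zero outside it. Therefore $\cL(v\mid u,z)=P_{\pi(u)}$, and the chain rule gives the claim.
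\end{proof}

Even when all of $\bc$ is known, few bits of $x$ are nearly determined. We shall use this in the following form.

\begin{lemma}\label{lem:soft}
There is a non-decreasing function $\omega$ on $[0,\infty)$, with $\omega(t)\to\omega(0)=0$ as $t\to0$, for which the following holds in every admissible window. Let $\cE$ be an event that is independent of $x_i$ given $(Z,\bc,i)$. If $\Pr[\cE,x_i=a]\leq t+o(1)$ for some $a\in\{0,1\}$ and some constant $t\geq0$, then $\Pr[\cE]\leq\omega(t)+o(1)$.
\end{lemma}

\begin{proof}
Fix $0<\eta<1/2$, and obtain $y$ by flipping each of the $k$ bits of $x$ independently with probability $\eta$. Then $y$ is uniform in $\Z_q^n$, so~\eqref{eq:gibbs2} gives $H(c_j\mid y)\leq\Delta+\beta\eta k$. Let $p_i\eqdef\Pr[x_i=0\mid Z,\bc,i]$. Since $\bc$ is a function of $x$ and $H(x\mid Z)=H(y\mid Z)$,
\begin{align*}
(r+1)(\Delta+\beta\eta k)\geq H(\bc\mid Z,y)&=H(y\mid Z,\bc)-H(x\mid Z,\bc)\\
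&\geq k\bigl(h(\eta)-h(\eta^2)\bigr)\Pr[\min(p_i,1-p_i)\leq\eta^2].
\end{align*}
The last step uses~\eqref{eq:tc}, together with the fact that the entropy of a noisy bit is at least $\max(h(\eta),h(p_i))$. Splitting $\cE$ according to whether $\min(p_i,1-p_i)\leq\eta^2$, we get
\[
\Pr[\cE]\leq\frac{(r+1)\beta\eta}{h(\eta)-h(\eta^2)}+\frac{t}{\eta^2}+o(1).
\]
Define $\omega(t)$ as the infimum over $\eta$ of the sum of the first two terms. The first term tends to $0$ with $\eta$, so $\omega$ has the required properties.
\end{proof}

To \emph{restrict} a window to dimension $\ell$, choose a uniformly random $\ell$-subset $N\subseteq[k]$, independent of everything else, and put
\[
Z_N\eqdef(Z,N,x_{[k]\setminus N}).
\]
This is again a window, and every statistic remains a statistic. We replace subsets of $[k]$ by their intersections with $N$. The random coordinate $i$ is now uniform in $N$, so probabilities involving it do not change. If $Z$ is admissible and $\ell=\lceil\alpha k\rceil$ for a constant $\alpha>0$, then $Z_N$ is admissible.

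\begin{definition}
A statistic $W$ is \emph{regular} if $\TC(x\mid Z,W)=o(k)$. It is \emph{stable} if, for every $j$ and every constant $0<\alpha<1$, the restriction to dimension $\lceil\alpha k\rceil$ satisfies
\[
\E\bigl|\Pr[i\notin c_j^+\mid Z_N,W,i]-\Pr[i\notin c_j^+\mid Z,W,i]\bigr|=o(1),
\]
where $i$ is uniform in $N$. The \emph{rate} of $W$ is $\lim H(W\mid Z)/k$, when the limit exists.
\end{definition}

Note that $H(W\mid Z)=k\ln2-H(x\mid Z,W)$, so the rate always exists along a subsequence.

\begin{lemma}\label{lem:restrict}
Let $W$ be a statistic in an admissible window.
\begin{itemize}
\item[(a)] Every restriction to dimension $\ell$ satisfies
\[
\TC(x\mid Z_N,W)\leq\TC(x\mid Z,W),\qquad H(W\mid Z_N)\leq\tfrac{\ell}{k}H(W\mid Z)+\TC(x\mid Z,W).
\]
\item[(b)] Along a subsequence, $W$ is regular and stable in the restriction to dimension $\ell=\lceil k/t\rceil$, provided the integer $t$ tends to infinity slowly enough.
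\end{itemize}
\end{lemma}

\begin{proof}
Subadditivity of entropy on $[k]\setminus N$ gives
\[
H(x\mid Z_N,W)\geq\frac{\ell}{k}\sum_{i=1}^kH(x_i\mid Z,W)-\TC(x\mid Z,W).
\]
The first part of (a) follows because conditioning reduces entropy. The second follows because $\sum_iH(x_i\mid Z,W)\geq k\ln2-H(W\mid Z)$.

For (b), order $[k]$ at random as $i_1,\dots,i_k$. Let $F_s$ consist of $Z$, $W$, the ordering, and the bits $x_{i_{s+1}},\dots,x_{i_k}$. The functions
\[
\phi(s)\eqdef H(x_{i_1}\mid F_s),\qquad\psi_j(s)\eqdef\E\bigl[\Pr[i_1\notin c_j^+\mid F_s]^2\bigr]
\]
are bounded and monotone. Pass to a subsequence on which their values at $\lceil k/t\rceil$ converge for every fixed $t$. The limits are bounded and monotone in $t$. Thus, if $t\to\infty$ slowly enough, each of these functions varies by $o(1)$ between $\lceil k/t^2\rceil$ and $\ell=\lceil k/t\rceil$. By the chain rule and symmetry,
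\[
\TC(x\mid Z_N,W)=\sum_{s=1}^{\ell}\bigl(\phi(\ell)-\phi(s)\bigr)=o(\ell).
\]
By orthogonality of martingale increments, the difference in the definition of stability has mean square $\psi_j(\lceil\alpha\ell\rceil)-\psi_j(\ell)=o(1)$.
\end{proof}

We call a restriction as in (b) \emph{slow}. It can make finitely many statistics regular and stable at once. We always let $t$ grow so slowly that $\ell\to\infty$ and that the countably many $o(k)$ quantities in use, including $\Delta$, are $o(\ell)$. A slow restriction is then admissible, and by (a) it does not increase the rate of a regular statistic.

\section{Properties of Nearby Codewords}
\label{sec:nearby}

We call a neighbor $y$ of $x$ an \emph{exit} if
\[
d(y,c_0)>d(x,c_0)\qquad\text{and}\qquad d(y,c_j)\geq d(x,c_j)\quad(1\leq j\leq r),
\]
where $c_0,\dots,c_r$ are the codewords assigned to $x$. Our goal is to show that a positive fraction of all neighbors are exits.

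If this fails, then in almost every coordinate where $c_0$ has a $0$, some $c_j$ has a $1$. We consider the shortest description of which $j$ serves which coordinate. Moving $x$ towards a nearby codeword does not make that codeword harder to identify. Taken over all $j$, however, these moves add up to a noise that ignores the description, and such noise destroys information unless there is none to destroy. This will let us shorten the description further.

\subsection{Certificates}

\begin{definition}
A \emph{certificate} is an admissible window $Z$ together with a regular statistic $W$ that has a rate, such that $(Z,W)$ determines $c_0$ and sets $D_1,\dots,D_r\subseteq[k]$ satisfying
\begin{equation}\label{eq:cert}
\Pr[i\in D_j\setminus c_j^+]=o(1)\quad(1\leq j\leq r),\qquad
\Pr[c_{0,i}=0,\ i\notin D_1\cup\dots\cup D_r]=o(1).
\end{equation}
It may be defined along any infinite subsequence of the lengths.
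\end{definition}

If certificates exist, let $\kappa^*$ be the infimum of their rates. The infimum is attained. To see this, take certificates whose rates tend to $\kappa^*$, and from the $t$-th one select a single length, larger than those selected before, at which $k\geq t$ and all normalized errors are at most $1/t$.

We first enlarge the sets $D_j$ so that each is an intersection of a few nearby codewords.

\begin{definition}
A set $A\subseteq[k]$ determined by $(Z,\bc)$ is a \emph{meet} if, for every $\delta>0$, there are a constant $m$ and random codewords $u_1,\dots,u_m$, jointly distributed with $(Z,x)$, such that for every $s$,
\[
-\E\,\lambda(u_s,x)=o(k),\qquad\Pr[i\in A\setminus u_s^+]=o(1),\qquad
\Pr[i\in(u_1^+\cap\dots\cap u_m^+)\setminus A]\leq\delta+o(1).
\]
We call $u_1,\dots,u_m$ \emph{$\delta$-witnesses} for $A$.
\end{definition}

Only $\delta=1,\frac12,\frac13,\dots$ need be considered, so a meet remains a meet under slow restriction.

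\begin{lemma}\label{lem:meet}
Let $(Z,W)$ be a certificate with $W$ stable, and let $1\leq j\leq r$. Along a subsequence, $(Z,W)$ determines a meet $A\supseteq D_j$ with $\Pr[i\in A\setminus c_j^+]=o(1)$.
\end{lemma}

\begin{proof}
Let $g_i\eqdef\Pr[i\notin c_j^+\mid Z,W,i]$. Pass to a subsequence on which $\Pr[g_i\leq1/t]$ converges for every integer $t\geq1$. Choose $t_n\to\infty$ so slowly that $\Pr[g_i\leq1/t_n]$ tends to the infimum of these limits, and put
\[
A\eqdef D_j\cup\{i\in[k]:g_i\leq1/t_n\}.
\]
Then $\Pr[i\in A\setminus c_j^+]=o(1)$. Moreover, given $\delta>0$, there is a constant $\xi>0$ such that
\begin{equation}\label{eq:gap}
\Pr[i\notin A,\ g_i\leq\xi]\leq\delta/3+o(1).
\end{equation}
Choose $0<\zeta<1$ with $2\omega(\zeta)/\xi\leq\delta/3$, and then $m$ with $(1-\zeta)^m\leq\delta/3$.

Fix $0<\alpha<1$, and let $N_0\subseteq[k]$ be a random set of size $\lceil\alpha k\rceil-1$. Draw $x^1,\dots,x^m$ independently from $\cL(x\mid Z_{N_0},W)$, and let $u_s\eqdef c_j(x^s)$. Each $(Z,W,x^s)$ has the law of $(Z,W,x)$, and $d(x,x^s)\leq\alpha k$. Hence
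\[
-\E\,\lambda(u_s,x)\leq\Delta+\beta\alpha k,\qquad\Pr[i\in A\setminus u_s^+]=o(1).
\]

For the third condition, take $i$ uniform outside $N_0$ and set $N=N_0\cup\{i\}$. Then $Z_N$ is the restriction to dimension $\lceil\alpha k\rceil$, and $i$ is uniform in $N$. For $a\in\{0,1\}$, let $\cE_a$ be the event that $\Pr[i\notin c_j^+\mid Z_N,W,i,x_i=a]$ is defined and at most $\zeta$. This event is determined by $(Z_N,W,i)$, and $\Pr[\cE_a,\,i\notin c_j^+,\,x_i=a]\leq\zeta$. Stability and Lemma~\ref{lem:soft}, applied in $Z_N$, give
\[
\E[g_i\one_{\cE_a}]=\Pr[\cE_a,\ i\notin c_j^+]+o(1)\leq\omega(\zeta)+o(1).
\]
By Markov's inequality, $\Pr[\cE_0\cup\cE_1,\ g_i>\xi]\leq\delta/3+o(1)$. Outside $\cE_0\cup\cE_1$, the conditional probability that $i$ lies in every $u_s^+$ is at most $(1-\zeta)^m\leq\delta/3$. Adding~\eqref{eq:gap} and the coordinates of $N_0$, we obtain, for $i$ uniform in $[k]$,
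\[
\Pr[i\in(u_1^+\cap\dots\cap u_m^+)\setminus A]\leq\delta+\alpha+o(1).
\]
Since $m$ does not depend on $\alpha$, we finish by letting $\alpha\to0$ slowly.
\end{proof}

A \emph{raising} of $x$ in a set $A$ is a random word $x'$ obtained by changing some of the zeros of $x$ that lie in $A$ into ones. In an \emph{$\eta$-raising}, every coordinate tosses an independent coin, and each such zero is changed with probability $\eta$.

\begin{lemma}\label{lem:decode}
If $A$ is a meet, then $H(A\mid Z,x')=o(k)$, uniformly over all raisings $x'$ in $A$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq A$ be the set of changed coordinates, and let $u_1,\dots,u_m$ be $\delta$-witnesses, $\delta<1/2$. We have $\ln\Psi(x')\leq\ln\Psi(x)+\beta|\Gamma|$, and
\begin{equation}\label{eq:raise}
\E\,\lambda(u_s,x')\geq\E\bigl[\lambda(u_s,x)+\beta|\Gamma|-2\beta|A\setminus u_s^+|\bigr]=\beta\,\E|\Gamma|-o(k).
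\end{equation}
Since $\E\ln\Psi(x)\leq0$, inequality~\eqref{eq:gibbs} gives $H(u_s\mid x')=o(k)$, with an error term that does not depend on $x'$. By Fano's inequality, $H(A\mid Z,u_1,\dots,u_m)\leq(h(\delta)+o(1))k$. As $\delta$ is arbitrary, the claim follows.
\end{proof}

These lemmas put a certificate of least rate into a convenient form.

\begin{corollary}\label{cor:normal}
If a certificate exists, then there are an admissible window $Z$, statistics $L_1,\dots,L_r$, and meets $A_j$ determined by $(Z,L_j)$, such that:
\begin{itemize}
\item[(i)] The sets $A_1,\dots,A_r$ satisfy~\eqref{eq:cert} in place of $D_1,\dots,D_r$.
\item[(ii)] $H(L_j\mid Z,x')=o(k)$ for every raising $x'$ in $A_j$.
\item[(iii)] For every $J\subseteq[r]$, the statistic $T_J\eqdef(c_0,(L_j)_{j\in J})$ is regular and has a rate $\kappa_J\leq\kappa^*$.
\end{itemize}
\end{corollary}

\begin{proof}
Take a certificate $(Z,W)$ of rate $\kappa^*$, and make $W$ stable by a slow restriction. Let $L_1,\dots,L_r$ be the meets given by Lemma~\ref{lem:meet}. Restrict slowly once more, so that all the $T_J$ become regular and the error terms of Lemma~\ref{lem:decode} remain negligible. Let $A_j$ be the part of $L_j$ in the surviving coordinates. Then (i) and (ii) hold. Each $T_J$ is determined by $W$ and the window, and the rate of $W$ has not increased. This gives (iii) along a subsequence.
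\end{proof}

\subsection{Shortening a Certificate}

The next lemma gives a necessary condition for a statistic to be recoverable after a raising. For a constant $0<\eta<1/2$, define
\begin{equation}\label{eq:f}
f(p)\eqdef h((1-\eta)p)-h(p),\qquad\text{so that}\qquad
f''(p)=\frac{\eta}{p(1-p)(1-(1-\eta)p)}\geq4\eta .
\end{equation}

\begin{lemma}\label{lem:sign}
Let $S$ and $T$ be statistics, with $T$ a function of $S$, and let $p_i\eqdef\Pr[x_i=0\mid Z,S,i]$. Suppose that $(Z,T)$ determines $\bar p\in[0,1]^k$ with $\E\KL(\cL(x\mid Z,T)\,\|\,P_{\bar p})=o(k)$. Let $x'$ be the $\eta$-raising in a set $G\subseteq\{i:0<\bar p_i<1\}$ determined by $(Z,S)$. If $H(S\mid Z,T,x')=o(k)$, then
\[
\E\bigl[\one_{i\in G}\bigl(f(p_i)+\eta p_ih'(\bar p_i)\bigr)\bigr]\leq o(1).
\]
\end{lemma}

\begin{proof}
Changing bit $i$ from $0$ to $1$ increases $\ln P_{\bar p}$ by $h'(\bar p_i)$. Therefore
\[
H(x'\mid Z,T)\leq-\E\ln P_{\bar p}(x')=H(x\mid Z,T)+o(k)-\eta\,\E\sum_{i\in G}p_ih'(\bar p_i).
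\]
On the other hand, $S$ is a function of $(Z,x)$, so the chain rule and~\eqref{eq:tc} give
\begin{align*}
H(x'\mid Z,T)-H(x\mid Z,T)&=H(x'\mid Z,S)-H(x\mid Z,S)-H(S\mid Z,T,x')\\
&\geq\E\sum_{i\in G}f(p_i)-o(k).
\end{align*}
Combining the two inequalities and dividing by $k$ proves the claim.
\end{proof}

In the next three lemmas we assume that a certificate exists, and we work in the window of Corollary~\ref{cor:normal}.

\begin{lemma}\label{lem:positive}
We have $\kappa_\emptyset<\kappa_{[r]}$.
\end{lemma}

\begin{proof}
Otherwise $H(T_{[r]}\mid Z,c_0)=o(k)$. Conditioning further on $T_{[r]}$ increases the expected relative entropy in Lemma~\ref{lem:posterior} by at most this amount, so $\E\KL(\cL(x\mid Z,T_{[r]})\,\|\,P_{\pi(c_0)})=o(k)$. Relative entropy with respect to a product law is superadditive over the coordinates. Pinsker's inequality thus gives $\E|\Pr[x_i=0\mid Z,T_{[r]},i]-\pi(c_{0,i})|=o(1)$, and for each $j$,
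\begin{equation}\label{eq:lower}
\Pr[i\in A_j,\ x_i=0]\geq\sigma\Pr[i\in A_j]+(1-2\sigma)\Pr[i\in A_j,\ c_{0,i}=0]-o(1).
\end{equation}

Now apply Lemma~\ref{lem:sign} with $T=c_j$, $S=(c_j,L_j)$, $\bar p=\pi(c_j)$, and $G=A_j\cap c_j^+$. Its hypotheses hold by Lemma~\ref{lem:posterior} and Corollary~\ref{cor:normal}(ii). On $G$ we have $h'(\bar p_i)=h'(\sigma)=\beta$. The function $f(p)+\eta\beta p$ is convex. At $p=\sigma$, its value is $O(\eta^2)$ and its derivative is $\eta/(1-\sigma)+O(\eta^2)$. Bounding it below by its tangent, we get
\[
\frac{\eta}{1-\sigma}\,\E[\one_{i\in G}(p_i-\sigma)]\leq O(\eta^2)+o(1).
\]
Since $\eta$ is arbitrary and $\Pr[i\in A_j\setminus G]=o(1)$, it follows that $\Pr[i\in A_j,\,x_i=0]\leq\sigma\Pr[i\in A_j]+o(1)$. Comparing with~\eqref{eq:lower}, we find $\Pr[i\in A_j,\,c_{0,i}=0]=o(1)$ for every $j$. Then Corollary~\ref{cor:normal}(i) gives $\Pr[c_{0,i}=0]=o(1)$, which contradicts admissibility.
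\end{proof}

We may therefore fix an inclusion-maximal $J\subseteq[r]$ with $\kappa_J<\kappa_{[r]}$. From now on, $T\eqdef T_J$ and $S\eqdef T_{[r]}$. By maximality,
\begin{equation}\label{eq:flat}
H(S\mid Z,T,L_j)=o(k)\qquad\text{for all }j\in[r]\setminus J.
\end{equation}
Let $p_i\eqdef\Pr[x_i=0\mid Z,S,i]$ and $\bar p_i\eqdef\Pr[x_i=0\mid Z,T,i]$. For a constant $0<\xi<1/2$, define
\[
B\eqdef\{i\in[k]:c_{0,i}=0,\ \xi\leq\bar p_i\leq1-\xi\}\setminus\bigcup_{j\in J}A_j .
\]
This set is determined by $(Z,T)$. We show that $S$ predicts a bit in $B$ no better than $T$ does.

\begin{lemma}\label{lem:noinfo}
We have $\E[\one_{i\in B}(p_i-\bar p_i)^2]=o(1)$.
\end{lemma}

\begin{proof}
Split $B\cap\bigcup_{j\notin J}A_j$ into disjoint sets $G_j\subseteq A_j$, $j\notin J$, determined by $(Z,S)$. If $x'$ is the $\eta$-raising in $G_j$, then Corollary~\ref{cor:normal}(ii) and~\eqref{eq:flat} give $H(S\mid Z,T,x')=o(k)$. As $T$ is regular, Lemma~\ref{lem:sign} applies to each $G_j$. These sets contain all but $o(k)$ elements of $B$ on average, and the integrand is bounded on $B$. Summing over $j$ therefore yields
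\[
\E\bigl[\one_{i\in B}\bigl(f(p_i)+\eta p_ih'(\bar p_i)\bigr)\bigr]\leq o(1).
\]
Given $(Z,T,i)$, the mean of $p_i$ is $\bar p_i$. By~\eqref{eq:f}, the left-hand side is at least
\[
\E\bigl[\one_{i\in B}\bigl(f(\bar p_i)+\eta\bar p_ih'(\bar p_i)+2\eta(p_i-\bar p_i)^2\bigr)\bigr].
\]
For $i\in B$, Taylor's theorem gives $f(\bar p_i)+\eta\bar p_ih'(\bar p_i)\geq-\eta^2/\xi$. Hence $\E[\one_{i\in B}(p_i-\bar p_i)^2]\leq\eta/(2\xi)+o(1)$, and $\eta$ is arbitrary.
\end{proof}

As a result, the sets $A_j\cap B$ have short descriptions in a smaller window.

\begin{lemma}\label{lem:cheap}
There is a constant $\alpha>0$, depending on $\xi$, such that the restriction to dimension $\ell=\lceil\alpha k\rceil$ satisfies
\[
H(A_j\cap B\cap N\mid Z_N,T)\leq(\xi+o(1))\ell\qquad\text{for all }j\in[r]\setminus J .
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\omega(16\delta)<1/2$ and $h(\omega(16\delta))\leq\xi/2$. Let $m$ be a number of $\delta$-witnesses that suffices for every $A_j$. Put $\alpha=\eta^{3/2}$, where $0<\eta<1/2$ is so small that
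\begin{equation}\label{eq:params}
\frac{m\beta\alpha}{\eta(1-e^{-\beta})}\leq\delta,\qquad\frac{2\eta^2}{\xi\alpha}\leq\frac\xi2 .
\end{equation}
Fix $j$ and let $G\eqdef A_j\cap B$ and $G_0\eqdef\{i\in G:x_i=0\}$. Let $x'$ be the $\eta$-raising in $G$, and let $\Gamma\subseteq G_0$ be the set of changed coordinates. We take $\delta$-witnesses $u_1,\dots,u_m$ for $A_j$ that are independent of the coins given $(Z,x)$. We will recover $G\cap N$ from $x'_{[k]\setminus N}$, and then replace $x'$ by $x$.

\textbf{Step 1:} Erasing a few bits of $x'$ does not hide $G$. Let $N_0$ be a random set of size $\ell-1$, and let $F\eqdef(Z,T,N_0,x'_{[k]\setminus N_0})$. Take a copy of $(x,x',u_1,\dots,u_m)$ that is independent of the original given $F$, and mark the copy and the sets it determines with tildes. Write $\tilde u$ for any one of the $\tilde u_s$. Since $d(x',\tilde x')\leq\alpha k$, inequality~\eqref{eq:raise} gives
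\[
\E\,\lambda(\tilde u,x')\geq\beta\,\E|\Gamma|-\beta\alpha k-o(k).
\]
We also have $\lambda(\tilde u,x')\leq\lambda(\tilde u,x)+\beta|\Gamma|-\beta|\Gamma\setminus\tilde u^+|$. Together with~\eqref{eq:gibbs2}, these imply
\begin{equation}\label{eq:margin}
H(\tilde u\mid x)+\beta\,\E|\Gamma\setminus\tilde u^+|\leq\beta\alpha k+o(k).
\end{equation}
Given $(Z,x)$, the set $\Gamma$ contains each element of $G_0$ independently with probability $\eta$. So for each fixed codeword $u$,
\[
\ln\E\bigl[e^{-\beta|\Gamma\setminus u^+|}\bigm|Z,x\bigr]\leq-\eta(1-e^{-\beta})|G_0\setminus u^+| .
\]
Apply the variational inequality $\E_P\,g\leq\KL(P\|Q)+\ln\E_Q\,e^g$ with $P=\cL(\Gamma\mid Z,x,\tilde u)$, $Q=\cL(\Gamma\mid Z,x)$, and $g=-\beta|\Gamma\setminus\tilde u^+|$. After averaging,
\[
\eta(1-e^{-\beta})\,\E|G_0\setminus\tilde u^+|\leq I(\Gamma;\tilde u\mid Z,x)+\beta\,\E|\Gamma\setminus\tilde u^+|\leq\beta\alpha k+o(k),
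\]
where the last step is~\eqref{eq:margin}. By~\eqref{eq:params}, the probability that $i\in G_0$ and some $\tilde u_s^+$ misses $i$ is at most $\delta+o(1)$. The set $B$ is the same in both copies, so the third property of the witnesses now gives
\begin{equation}\label{eq:agree}
\Pr[i\in G_0\setminus\tilde G]\leq2\delta+o(1).
\end{equation}

\textbf{Step 2:} We can guess $G$ on the erased coordinates. Take $i$ uniform outside $N_0$, which at most doubles the probability in~\eqref{eq:agree}. Let $z\eqdef\Pr[i\in G\mid F,i]$. The event $x'_i=0$ is determined by $(F,i)$ and implies $x_i=0$. Thus $\E[z(1-z)\one_{x'_i=0}]\leq4\delta+o(1)$. Consider the rule that declares $i\in G$ when $z\geq1/2$. As $\min(z,1-z)\leq2z(1-z)$, the probability that the rule errs and $x'_i=0$ is at most $8\delta+o(1)$.

Put $N=N_0\cup\{i\}$, and evaluate the rule with $0$ in place of $x'_i$, guessing $i\notin G$ where the rule is undefined. The guess now depends only on $(Z,T,N,i,x'_{[k]\setminus N})$. Let $\cE$ be the event that it is wrong. This event is determined by $(Z_N,\bc,i)$ and the coins outside $N$, so
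\[
(1-\eta)\Pr[\cE,x_i=0]\leq\Pr[\cE,x'_i=0]\leq8\delta+o(1).
\]
Lemma~\ref{lem:soft}, applied in $Z_N$, gives $\Pr[\cE]\leq\omega(16\delta)+o(1)$. By Fano's inequality,
\begin{equation}\label{eq:fano}
H(G\cap N\mid Z,T,N,x'_{[k]\setminus N})\leq(\xi/2+o(1))\ell .
\end{equation}

\textbf{Step 3:} The bits $x'_B$ carry little information. Let $Y\eqdef(Z,T,N,x_{[k]\setminus(N\cup B)})$, which is a function of $(Z_N,T)$. Then
\begin{equation}\label{eq:split}
H(G\cap N\mid Z_N,T)\leq H(G\cap N\mid Y,x'_B)+I(G\cap N;x'_B\mid Y).
\end{equation}
The words $x$ and $x'$ agree outside $B$, so the first term is bounded by~\eqref{eq:fano}. The second term is at most
\[
H(x'_B\mid Z,T)-H(x'_B\mid Z,S,x'_{[k]\setminus B}).
\]
Let $p'_i\eqdef\Pr[x'_i=0\mid Z,S,i]$, so that $|p'_i-p_i|\leq\eta$. The first of these entropies is at most the cross-entropy of $x'_B$ against the product law with parameters $\bar p_i$. By subadditivity, \eqref{eq:tc}, and the regularity of $S$, the second is at least $\E\sum_{i\in B}h(p'_i)-o(k)$. Their difference is thus at most a sum of binary relative entropies, plus $o(k)$. Bounding each by the $\chi^2$-divergence and using Lemma~\ref{lem:noinfo},
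\[
I(G\cap N;x'_B\mid Y)\leq\E\sum_{i\in B}\frac{(p'_i-\bar p_i)^2}{\bar p_i(1-\bar p_i)}+o(k)\leq\Bigl(\frac{2\eta^2}{\xi}+o(1)\Bigr)k .
\]
By~\eqref{eq:params} this is at most $(\xi/2+o(1))\ell$, and~\eqref{eq:split} completes the proof.
\end{proof}

We can now prove the structural theorem.

\begin{theorem}\label{th:exit}
Assume~\eqref{eq:optimal}, and let $y$ be a uniformly random neighbor of $x$. Then
\[
\liminf_{n\to\infty}\Pr[y\text{ is an exit}]>0 .
\]
\end{theorem}

\begin{proof}
Suppose that the probability tends to $0$ along a subsequence, and consider the window of Example~\ref{ex:first}. Conditioned on $x_i=0$, the word $x$ is still uniform, and changing this bit to $1$ produces a uniformly random neighbor. That neighbor is an exit exactly on the event
\[
\cE\eqdef\{c_{0,i}=0,\ i\notin c_1^+\cup\dots\cup c_r^+\}.
\]
So $\Pr[\cE,x_i=0]=o(1)$, and Lemma~\ref{lem:soft} gives $\Pr[\cE]=o(1)$. After a slow restriction, $W=\bc$ and $D_j=c_j^+$ form a certificate. Corollary~\ref{cor:normal} and Lemmas~\ref{lem:positive}--\ref{lem:cheap} therefore apply.

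Fix $\xi$, and take the restriction $Z_N$ of Lemma~\ref{lem:cheap}. Define
\[
D'_j\eqdef\begin{cases}A_j\cap N,&j\in J,\\A_j\cap B\cap N,&j\notin J,\end{cases}
\qquad W'\eqdef\bigl(T,(D'_j)_{j\notin J}\bigr).
\]
Then $(Z_N,W')$ determines $c_0$ and all the $D'_j$. Conditioning on one more variable increases total correlation by at most the conditional entropy of that variable. Hence Lemma~\ref{lem:restrict}(a) and Lemma~\ref{lem:cheap} give
\[
H(W'\mid Z_N)\leq(\kappa_J+r\xi+o(1))\ell,\qquad\TC(x\mid Z_N,W')\leq(r\xi+o(1))\ell .
\]
The sets $D'_j$ satisfy the first part of~\eqref{eq:cert}. For the second, note that $\Pr[\bar p_i<\xi,\,x_i=0]\leq\xi$ and $\Pr[\bar p_i>1-\xi,\,x_i=1]\leq\xi$. By Lemma~\ref{lem:soft} and Corollary~\ref{cor:normal}(i),
\[
\Pr[c_{0,i}=0,\ i\notin D'_1\cup\dots\cup D'_r]\leq2\omega(\xi)+o(1).
\]
Letting $\xi\to0$ slowly and passing to a subsequence, we obtain a certificate of rate at most $\kappa_J<\kappa_{[r]}\leq\kappa^*$. This contradicts the definition of $\kappa^*$.
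\end{proof}

For $q=2$, the theorem says that any fixed number of quantizers satisfying~\eqref{eq:optimal} are simultaneously correct on a positive expected fraction of the coordinates, however they depend on each other.

\section{The Case of Relative Radius Below $\theta$}
\label{sec:below}

In a code of bounded density, a typical word has boundedly many codewords within distance $R+1$. We can therefore apply Theorem~\ref{th:exit} to all of them at once.

\begin{theorem}\label{th:below}
Consider a sequence of codes and radii with $n\to\infty$, $R/n\to\rho\in(0,\theta)$, and density at most a constant $\mu$. Then the fraction of uncovered words does not tend to $0$.
\end{theorem}

\begin{proof}
Suppose that it does. The \emph{type} of a covered word $v$ is the pair $(s,m)$, where $s=R-d(v,C)$ and $m$ is the number of codewords nearest to $v$. We order types lexicographically.

For uniform $x$ and $s\geq0$,
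\[
\E|B_{R-s}(x)\cap C|\leq\mu\frac{V_{R-s}}{V_R}\leq\mu\Bigl(\frac{R}{(q-1)(n-R+1)}\Bigr)^s,
\]
and the ratio in parentheses tends to $e^{-\beta}<1$. Also, $\E|B_{R+1}(x)\cap C|\leq\mu V_{R+1}/V_R=O(1)$. The distributions of the type of $x$ are thus tight. Along a subsequence, the probability of every type converges, and the limits sum to $1$. Let $(s,m)$ be the least type with a positive limit, and call this limit $\gamma$. By tightness, the words that are uncovered or have a smaller type form a fraction $o(1)$ of the space.

Choose a constant $r$ with $\Pr[|B_{R+1}(x)\cap C|>r]\leq\gamma/2$. Let $X$ be the set of words of type $(s,m)$ that have at most $r$ codewords within distance $R+1$. For $v\in X$, let $c_0(v)$ be a nearest codeword, and let $c_1(v),\dots,c_r(v)$ list $B_{R+1}(v)\cap C$, with repetitions if needed.

Let $y$ be an exit of $v\in X$. Every unlisted codeword is at distance at least $R+1$ from $y$. No listed codeword is closer to $y$ than to $v$, and $c_0(v)$ is farther. Hence $y$ is uncovered or has a smaller type. A random neighbor $y$ of $x$ is uniform, so $\Pr[x\in X,\ y\text{ is an exit}]=o(1)$. By Markov's inequality, there is a set $X'\subseteq X$ of size at least $\gamma q^n/4$ on which the fraction of neighbors that are exits is uniformly $o(1)$.

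Now assign to every word the tuple $(c_0,\dots,c_r)$ of a nearest element of $X'$. By the Efron--Stein inequality, $d(x,X')$ has variance at most $n$. It vanishes with probability at least $\gamma/4$, so $\E\,d(x,X')=O(\sqrt n)$. It follows that $\E\,d(x,c_j)\leq\rho n+o(n)$. Together with $M\leq\mu q^n/V_R$, this gives~\eqref{eq:optimal}.

For a fixed tuple of codewords, whether a change in one coordinate leads to an exit depends only on the symbols in that coordinate. The probability of an exit is therefore at most $o(1)+\E\,d(x,X')/n=o(1)$, contradicting Theorem~\ref{th:exit}.
\end{proof}

\section{Higher Radii}
\label{sec:edge}

As $R/n$ approaches $\theta$, the parameter $\beta$ tends to $0$ and the previous argument no longer applies. In this range a single step is small compared with the scale on which $V_R$ changes, and a direct argument is available.

\begin{lemma}\label{lem:edge}
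Consider a sequence of codes and radii with $R/n\to\theta$, $(\theta n-R)/\sqrt n\to\infty$, and density at most a constant $\mu$. Then the fraction of uncovered words does not tend to $0$.
\end{lemma}

\begin{proof}
Let $\tau\eqdef1-R/(\theta n)$, so that $\tau\to0$ and $\tau^2n\to\infty$. Let $s_j\eqdef\binom nj(q-1)^j$. The ratio $s_j/s_{j-1}$ decreases with $j$, and it equals $1+(q+o(1))\tau$ for $j=R+O(1/\tau)$. For large $n$, this has two consequences. First, $V_{j-1}\leq e^{-\tau}V_j$ for $j\leq R$. Second, for $j\geq R$, each of the last $\lceil1/\tau\rceil$ terms of $V_j$ is at least $s_{j+1}/\Lambda$, where $\Lambda\eqdef e^{4q}$, and so $V_{j+1}\leq e^{\Lambda\tau}V_j$.

For $c\in C$, put $w_c(v)\eqdef\tau(d(v,c)-R)$. For uniform $x$, the expected number of codewords with $w_c(x)\leq t$ is at most $\mu e^t$ if $t\leq0$, and at most $\mu e^{\Lambda t}$ if $t\geq0$. By Markov's inequality, there are constants $a,K\geq1$ such that at least half of all words $v$ satisfy
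\begin{equation}\label{eq:good}
\min_{c\in C}w_c(v)>-a,\qquad\sum_{c\in C}e^{-(\Lambda+1)\max(w_c(v),0)}\leq K .
\end{equation}
Let $p\eqdef2a/(\tau^2n)\to0$. Obtain $v'$ from $v$ by adding to each coordinate, independently with probability $p$, a uniformly random non-zero element of $\Z_q$. This noise preserves the uniform distribution. It thus suffices to show that, for $v$ satisfying~\eqref{eq:good}, the word $v'$ is uncovered with probability bounded away from $0$. The noise changes $d(v,c)$ by $p(n-d(v,c)/\theta)$ on average, so
\[
\E\,w_c(v')=(1-p/\theta)w_c(v)+2a .
\]

Choose a constant $b\geq96a(\Lambda+2)$ with $Ke^{-b}\leq1/2$. By~\eqref{eq:good}, the set $C_0\eqdef\{c:w_c(v)\leq b\}$ has at most $m_0\eqdef Ke^{(\Lambda+1)b}$ elements. Divide the $n$ coordinates into at most $q^{m_0}$ classes, according to the symbols of the words $c-v$, $c\in C_0$. For a class $P$ and $e\neq0$, let $n_{P,e}$ count the coordinates of $P$ to which $e$ is added. Let $\cE$ be the event that
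\[
\tau\,|n_{P,e}-\E\,n_{P,e}|<\frac{a}{2q^{m_0+1}}\qquad\text{for all }P\text{ and }e .
\]
The vector with entries $\tau(n_{P,e}-\E\,n_{P,e})$ has bounded dimension and variances at most $2a$, and it is a sum of independent terms of size $O(\tau)$. For any choice of the words $v$, its subsequential limits are centered Gaussian vectors, possibly degenerate. Each of them gives positive mass to every neighborhood of the origin. Hence $\Pr[\cE]$ is bounded away from $0$, uniformly in $v$.

Condition on any values of the counts for which $\cE$ holds. This changes the mean of $w_c(v')$ by at most $a/2$. For $c\in C_0$, the counts determine $w_c(v')$, which is then positive by~\eqref{eq:good}. For $c\notin C_0$, the conditional mean is at least $w_c(v)/2$. At most $3a/\tau^2$ coordinates are changed, and we reveal their positions one at a time. Exchanging the noise in two coordinates of a class changes $w_c(v')$ by at most $2\tau$, so the resulting martingale has increments at most $2\tau$. By Azuma's inequality, the conditional probability that $w_c(v')\leq0$ is at most
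\[
e^{-w_c(v)^2/(96a)}\leq e^{-b}e^{-(\Lambda+1)w_c(v)} .
\]
Summed over $c\notin C_0$, this is at most $Ke^{-b}\leq1/2$. Thus $v'$ is uncovered with probability at least $\Pr[\cE]/2$.
\end{proof}

Combining the two ranges gives our main result.

\begin{theorem}\label{th:main}
For every $q\geq2$, $\varepsilon>0$, and $\mu\geq1$, there is $\delta>0$ with the following property. If $C\subseteq\Z_q^n$ has size $M\geq1/\delta$, and its density at a radius $R\geq\varepsilon n$ is at most $\mu$, then at least $\delta q^n$ words are at distance greater than $R$ from $C$. In particular, a covering of radius $R\geq\varepsilon n$ and density at most $\mu$ has fewer than $1/\delta$ codewords.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of codes with $R\geq\varepsilon n$, density at most $\mu$, $M\to\infty$, and a vanishing fraction of uncovered words. Then $n\to\infty$ and $V_R/q^n\leq\mu/M\to0$. By the central limit theorem, $(\theta n-R)/\sqrt n\to\infty$. Along a subsequence, $R/n$ converges to some $\rho\in[\varepsilon,\theta]$. This contradicts Theorem~\ref{th:below} if $\rho<\theta$, and Lemma~\ref{lem:edge} if $\rho=\theta$.
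\end{proof}

We can now determine the linear radii at which the ball-covering bound has the right order of magnitude. The following corollary contains~\eqref{eq:main}.

\begin{corollary}\label{cor:main}
Let $\varepsilon n\leq R=R(n)\leq n$ for a constant $\varepsilon>0$. Then $K_q(n,R)V_R/q^n\to\infty$ if and only if $\theta n-R\to\infty$.
\end{corollary}

\begin{proof}
Suppose that the density is bounded along a subsequence. By Theorem~\ref{th:main}, so is the size $M$ of an optimal covering. Divide the coordinates into at most $q^M$ classes on which every codeword is constant. Take a word that uses the $q$ symbols as equally as possible within each class. It agrees with any codeword in at most $n/q+q^M$ coordinates, so $\theta n-R\leq q^M$ is bounded above along the subsequence.

Conversely, suppose that $\theta n-R\leq t$ along a subsequence, for a positive integer $t$. The words that are constant on the first $n-2t$ coordinates form a code of size $q^{2t+1}$. Its covering radius is at most $\theta(n-2t)\leq R$, and its density is at most its size.
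\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{th:main} fails if $\mu$ is allowed to grow with $n$, however slowly. Indeed, $M$ independent uniform codewords leave an expected fraction $(1-V_R/q^n)^M\leq e^{-MV_R/q^n}$ of the space uncovered. So for $R/n\to\rho\in(0,\theta)$, it is possible to cover all but $o(q^n)$ words with $M$ balls of radius $R$ if and only if $MV_R/q^n\to\infty$.
\end{remark}

\section{Conclusion}
\label{sec:conc}

We showed that coverings of linear radius, over any fixed alphabet, have bounded density only when they have bounded size. For every fixed relative radius in $(0,1/2)$, the Van Wee bound and its refinement in~\cite{SacSch26} therefore fall short of $K_2(n,R)$ by an unbounded factor. For covering almost all words, the condition we obtained is both necessary and sufficient.

The main remaining question is how fast the density of an exact covering must grow. Our proof uses compactness and gives no explicit rate, while the upper bound is $O(n)$. By Remark~\ref{rem:sharp}, any explicit rate must use more than the fact that the uncovered fraction tends to zero. It would also be interesting to know whether, for fixed $\rho$ and $\mu$, the uncovered fraction is always at least $e^{-\mu}-o(1)$, the value for random codes.

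A second question concerns radii with $R\to\infty$ and $R=o(n)$. There a typical word may have unboundedly many codewords within distance $R+1$, so Theorem~\ref{th:exit} would be needed with growing $r$ and vanishing $\rho$. We do not know where in this range bounded density ceases to be possible. For the same reason, our results do not settle the classification of nearly-perfect covering codes posed in~\cite{SacSch26}.

\end{document}
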